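\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Extremals for Cowling-Price type inequalities]{A short proof of the existence of extremals for Cowling-Price type inequalities on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the uncertainty inequality of Dias, Luef and Prata on modulation spaces holds and has extremal functions, for a larger set of parameters than theirs. It rests on one elementary estimate for the short-time Fourier transform, and uses neither a compact embedding theorem nor a reverse Lieb inequality. The extremals lie in the constraint set of the original paper in all cases where the original argument is valid. For certain exponents that argument uses a false inequality, and for some of these the membership remains open. We also treat the Hilbert case and the Euler-Lagrange equations.
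\end{abstract}

\maketitle

\section{Introduction}

Concentrating a function near a point forces its Fourier transform to spread out. The best known expression of this fact is the Heisenberg-Pauli-Weyl inequality, which on the real line may be written as
\[
\|xf\|_2^2+\|\omega\widehat f\|_2^2\ge\frac1{2\pi}\|f\|_2^2 .
\]
Cowling and Price \cite{CP} replaced the left-hand side by
\begin{equation}
\F[f]=\big\||x|^af\big\|_p+\big\||\omega|^b\widehat f\,\big\|_q
\label{eqF}
\end{equation}
and determined when this functional dominates $\|f\|_2$. Gr\"ochenig \cite{G96}, and then Galperin and Gr\"ochenig \cite{GG}, replaced the right-hand side by the norm of a modulation space $M=M^{r,s}_{\alpha,\beta}(\R^d)$, whose definition is recalled in Section \ref{secMod}. To state their condition, let
\begin{equation}
1\le r,s\le2,\qquad r\le p\le\infty,\qquad s\le q\le\infty,\qquad\alpha,\beta\ge0,
\label{eqRange}
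\end{equation}
put $P=\min\{p,2\}$ and $Q=\min\{q,2\}$, and define
\begin{align*}
A&=a-\alpha+\frac dp-\frac dr,& C&=\alpha+\frac dr-\frac d{Q'},\\
B&=b-\beta+\frac dq-\frac ds,& D&=\beta+\frac ds-\frac d{P'}.
\end{align*}
Then $C,D\ge0$, and the condition reads
\begin{equation}
A>0,\qquad B>0,\qquad AB>CD.
\label{eqGG}
\end{equation}

\begin{Theorem}[Galperin-Gr\"ochenig \cite{Gal,GG}]\label{thGG}
Under \eqref{eqRange} and \eqref{eqGG}, the inclusion $L^p_a\cap\mathcal FL^q_b\subset M$ holds and is compact.
\end{Theorem}

Dias, Luef and Prata \cite{DLP} took up the question of extremals. They assume \eqref{eqRange}, \eqref{eqGG} and
\begin{equation}
r,s>1,\qquad a,b,p,q\le r'.
\label{eqExtra}
\end{equation}
Their main result is that, for some $K>0$,
\begin{equation}
\F[f]\ge K\|f\|_M\qquad\text{for all }f\in M,
\label{eqMain}
\end{equation}
with equality for some $f_0\neq0$. In \cite[Theorem 11]{DLP} it is formulated as the existence of a minimizer of $\F$ in
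\[
\Omega=\{f\in L^p_a\cap\mathcal FL^q_b:\ \|f\|_M=1\}.
\]
They minimize on a ball of the reflexive space $L^p_a\cap\mathcal FL^q_b$, quoting Theorem \ref{thGG} for compactness. To exclude competitors outside the ball, they extend Lieb's reverse inequality for the ambiguity function \cite{Lieb} to mixed norms, by way of the reverse Young inequality.

We shall prove \eqref{eqMain} and the existence of extremals without \eqref{eqExtra}, and without using Theorem \ref{thGG} (Theorem \ref{thMain}). The strategy is to minimize in the weak topology of $L^2$, in which short-time Fourier transforms converge pointwise. It then suffices to prevent them from escaping to infinity. For this we show that $\F[f]+\|f\|_2$ controls the norm of $M$ even with an additional weight (Proposition \ref{prKey}). The weight is a sum of two products of powers, and \eqref{eqGG} is the determinant condition which makes it tend to infinity.

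The same theorem shows that the extremals belong to $\Omega$ if
\begin{equation}
\min\{a,b\}>d\Big(1-\frac1p-\frac1q\Big).
\label{eqReg}
\end{equation}
Under the hypotheses of \cite{DLP} this is automatic when $p\le s'$, and in particular when $s\le r$. These are the only cases in which the proof in \cite{DLP} is valid: it uses the bound $\|f\|_p\lesssim\|f\|_{M^{r,s}}$, which is false for $p>s'$ (Remark \ref{reGap}). For the parameters of \cite{DLP} that violate \eqref{eqReg}, we prove that the infimum over $\Omega$ is still the best constant $K$ and that it is attained in $M$ (Remark \ref{reInf}). We do not prove that an extremal is then $p$-integrable near the origin, as the wording of \cite[Theorem 11]{DLP} requires. As far as we know, this point is open.

Our approach also yields the Hilbert space version of the problem (Theorem \ref{thHilbert}), for which \cite{DLP} quotes a compactness theorem of Boggiatto and Toft \cite{BT}, and the Euler-Lagrange equations (Theorems \ref{thEL} and \ref{thEigen}).

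Several of the ideas are borrowed. The use of the direct method for this problem comes from \cite{DLP}. Estimating the short-time Fourier transform by the inequalities of Hausdorff-Young and H\"older, once through $f$ and once through $\widehat f$, is the method of \cite{G96,GG}; our two weights take the place of a splitting of the time-frequency plane. Lemma \ref{leConv} is a form of the easy half of the tightness criterion of D\"orfler, Feichtinger and Gr\"ochenig \cite{DFG}. The main saving comes from the observation that, near the origin, the estimate needs only the $L^2$ norms of $f$ and $\widehat f$. No bound in $L^p_a\cap\mathcal FL^q_b$ is then required.

\section*{Notation}

We write $\widehat f(\omega)=\int f(x)e^{-2\pi ix\cdot\omega}dx$ and $\br x=1+|x|$, so that $\br{x+y}\le\br x\br y$. The $L^p$ norm is $\|\cdot\|_p$, and $p'$ is the conjugate exponent. The spaces $L^p_a$ and $\mathcal FL^q_b$ have norms $\|\br x^af\|_p$ and $\|\br\omega^b\widehat f\|_q$. For a function $F(x,\omega)$ on $\R^{2d}$, the mixed norm $\|F\|_{r,s}$ is the $L^s$ norm of $\omega\mapsto\|F(\cdot,\omega)\|_r$. The constants implied by $\lesssim$ and $\asymp$ may depend on the parameters, the weights and the windows.

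\section{Modulation spaces}\label{secMod}

Fix a non-zero Schwartz function $g$, the window. The short-time Fourier transform of a tempered distribution $f$ is
\[
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi it\cdot\omega}dt,
\]
the integral being understood as a duality pairing. Parseval's formula gives
\begin{equation}
|V_gf(x,\omega)|=|V_{\widehat g}\widehat f(\omega,-x)|.
\label{eqSym}
\end{equation}

\begin{Definition}
A function $m\ge0$ is moderate if $m(z+\zeta)\lesssim m(z)\br\zeta^N$ for some $N\ge0$. Let $\mathcal P$ be the class of positive, continuous, moderate functions on $\R^{2d}$. For $m\in\mathcal P$ and $1\le r,s\le\infty$, the space $M^{r,s}_m$ consists of the tempered distributions with
\[
\|f\|_{M^{r,s}_m}=\|mV_gf\|_{r,s}<\infty .
\]
We write $M^r_m$ if $r=s$, $M^{r,s}$ if $m=1$, and $M^{r,s}_{\alpha,\beta}$ if $m=\br x^\alpha\br\omega^\beta$.
\end{Definition}

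We use the following textbook facts \cite[Section 11.3 and Theorem 12.2.2]{Gbook}. These spaces are complete, and a change of window gives an equivalent norm. The inclusion $M^{r_1,s_1}_m\subset M^{r_2,s_2}_m$ is continuous if $r_1\le r_2$ and $s_1\le s_2$. Finally, $M^{2,2}=L^2$. For the main theorem we need only the consequence that, under \eqref{eqRange},
\begin{equation}
\|f\|_2\lesssim\|f\|_M.
\label{eqL2}
\end{equation}

\begin{Lemma}\label{leConv}
Let $r,s<\infty$ and $m\in\mathcal P$, and let $w>0$ be continuous with $w(z)\to\infty$ as $|z|\to\infty$. Suppose that $V_gf_n\to V_gf$ pointwise, that the $V_gf_n$ are uniformly bounded on every ball, and that $\|wmV_gf_n\|_{r,s}\le c$ for all $n$. Then $f_n\to f$ in $M^{r,s}_m$.
\end{Lemma}

\begin{proof}
Fatou's lemma gives $\|wmV_gf\|_{r,s}\le c$. Hence
\[
\|f_n-f\|_{M^{r,s}_m}\le\big\|\mathbf 1_{\{|z|\le R\}}\,mV_g(f_n-f)\big\|_{r,s}+\frac{2c}{\inf_{|z|>R}w(z)}.
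\]
The first term tends to $0$ as $n\to\infty$, by dominated convergence. Now let $R\to\infty$.
\end{proof}

\section{A weighted estimate for the short-time Fourier transform}

We use H\"older's inequality in the form
\begin{equation}
\big\|\br{\cdot}^{\frac dv-\frac du-\eps}h\big\|_u\lesssim\|h\|_v\qquad(1\le u\le v\le\infty,\ \eps>0),
\label{eqHolder}
\end{equation}
and the Hausdorff-Young inequality $\|\widehat h\|_{u'}\le\|h\|_u$, $1\le u\le2$, through the next lemma.

\begin{Lemma}\label{leHY}
For $f\in L^2$, $1\le P,Q\le2$ and $\sigma,\tau\ge0$,
\[
\|\br x^\sigma V_gf\|_{P,P'}\lesssim\|\br x^\sigma f\|_P,\qquad
\|\br\omega^\tau V_gf\|_{Q',Q}\lesssim\|\br\omega^\tau\widehat f\|_Q.
\]
\end{Lemma}

\begin{proof}
For fixed $x$, the Hausdorff-Young inequality and $\br x\le\br t\br{t-x}$ give
\[
\br x^{\sigma P}\|V_gf(x,\cdot)\|_{P'}^P\le\int\big|\br t^\sigma f(t)\big|^P\,\big|\br{t-x}^\sigma g(t-x)\big|^Pdt.
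\]
Integrating in $x$, we get
\begin{equation}
\Big(\int\br x^{\sigma P}\|V_gf(x,\cdot)\|_{P'}^P\,dx\Big)^{1/P}\le\|\br\cdot^\sigma f\|_P\,\|\br\cdot^\sigma g\|_P.
\label{eqHY}
\end{equation}
Since $P\le P'$, the left-hand side is at least $\|\br x^\sigma V_gf\|_{P,P'}$, by Minkowski's integral inequality. This proves the first bound. By \eqref{eqSym}, the second bound is \eqref{eqHY} with $\widehat f,\widehat g,Q,\tau$ in place of $f,g,P,\sigma$.
\end{proof}

\begin{Proposition}\label{prKey}
Assume \eqref{eqRange} and \eqref{eqGG}, and let $m=\br x^\alpha\br\omega^\beta$. There is a continuous function $w\ge1$ on $\R^{2d}$, tending to infinity at infinity, such that
\[
\|wmV_gf\|_{r,s}\lesssim\F[f]+\|f\|_2\qquad\text{for all }f\in L^2.
\]
\end{Proposition}

\begin{proof}
For all small $\eps>0$, the numbers
\[
A_\eps=A-2\eps,\quad B_\eps=B-2\eps,\quad C_\eps=C+\eps,\quad D_\eps=D+\eps
\]
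and $\Delta=A_\eps B_\eps-C_\eps D_\eps$ are positive. Let $w=w_1+w_2$, where
\[
w_1=\br x^{A_\eps}\br\omega^{-D_\eps},\qquad w_2=\br x^{-C_\eps}\br\omega^{B_\eps}.
\]
Since $w_1^{B_\eps}w_2^{D_\eps}=\br x^\Delta$ and $w_1^{C_\eps}w_2^{A_\eps}=\br\omega^\Delta$, we have $w\ge1$ and $w\to\infty$.

Put $\sigma=a+\frac dp-\frac dP-\eps$ and $\tau=b+\frac dq-\frac dQ-\eps$. Both are positive, as $\sigma\ge A-\eps$ and $\tau\ge B-\eps$. We have
\begin{equation}
\|\br x^\sigma f\|_P+\|\br\omega^\tau\widehat f\|_Q\lesssim\F[f]+\|f\|_2.
\label{eqPQ}
\end{equation}
Indeed, the unit ball contributes $\lesssim\|f\|_2$ because $P,Q\le2$, and its complement contributes $\lesssim\F[f]$ by \eqref{eqHolder}.

By the definition of $A,B,C,D$,
\begin{align*}
w_1m&=\br x^{\frac dP-\frac dr-\eps}\,\br\omega^{\frac d{P'}-\frac ds-\eps}\,\br x^\sigma,\\
w_2m&=\br x^{\frac d{Q'}-\frac dr-\eps}\,\br\omega^{\frac dQ-\frac ds-\eps}\,\br\omega^\tau.
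\end{align*}
As $r\le P\le Q'$ and $s\le Q\le P'$, we may apply \eqref{eqHolder} in $x$ and then in $\omega$:
\[
\|wmV_gf\|_{r,s}\lesssim\|\br x^\sigma V_gf\|_{P,P'}+\|\br\omega^\tau V_gf\|_{Q',Q}.
\]
Lemma \ref{leHY} and \eqref{eqPQ} finish the proof.
\end{proof}

\section{Extremals for the Cowling-Price type inequality}

\begin{Theorem}\label{thMain}
Assume \eqref{eqRange} and \eqref{eqGG}, and let $K=\inf\{\F[f]:\|f\|_M=1\}$.
\begin{enumerate}
\item The infimum is attained and $0<K<\infty$. Thus \eqref{eqMain} holds, with equality for some $f_0\ne0$.
\item If \eqref{eqReg} holds, then every minimizer lies in $\Omega$, so that $\F$ attains its minimum in $\Omega$. This is the case whenever $p\le s'$ and $q\le r'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Schwartz functions show that $K<\infty$. Let $\|f_n\|_M=1$ and $\F[f_n]\to K$. By \eqref{eqL2} we may assume that $f_n$ converges weakly in $L^2$ to some $f_0$. Then $V_gf_n\to V_gf_0$ pointwise, and $|V_gf_n|\le\|f_n\|_2\|g\|_2\lesssim1$. Proposition \ref{prKey} and Lemma \ref{leConv} give $f_n\to f_0$ in $M$, so $\|f_0\|_M=1$.

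The norm $\||x|^af\|_p$ is the supremum of $|(f,|x|^a\varphi)_{L^2}|$ over bounded, compactly supported $\varphi$ with $\|\varphi\|_{p'}\le1$. It is therefore weakly lower semicontinuous on $L^2$. So is $\||\omega|^b\widehat f\|_q$, the Fourier transform being unitary. Hence $\F[f_0]=K$, and $K>0$ because $f_0\neq0$.

(2) Let $f_0$ be a minimizer. Since $\F[f_0]<\infty$, we need only check that $f_0\in L^p$ and $\widehat f_0\in L^q$ on the unit ball. Let $u=\min\{p',Q\}$. The bound on $b$ in \eqref{eqReg} gives $\tau>\frac du-\frac dQ$ for small $\eps$, so $\widehat f_0\in L^u$ by \eqref{eqPQ} and \eqref{eqHolder}. By Hausdorff-Young, $f_0\in L^{u'}$, and $u'\ge p$. The bound on $a$ deals with $\widehat f_0$ in the same way.

Finally, $A,B>0$ imply $a>\frac dr-\frac dp$ and $b>\frac ds-\frac dq$. This gives \eqref{eqReg} when $q\le r'$ and $p\le s'$.
\end{proof}

This completes the proof of the main result. The following remarks compare it with the earlier statements.

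\begin{Remark}\label{reGG}
Theorem \ref{thGG} is a by-product. By \eqref{eqHolder} and Hausdorff-Young, a bounded sequence in $L^p_a\cap\mathcal FL^q_b$ is bounded in $L^P\cap L^{Q'}\subset L^2$. A subsequence converges weakly in $L^2$, and hence in $M$, by Proposition \ref{prKey} and Lemma \ref{leConv}.
\end{Remark}

\begin{Remark}\label{reGap}
The proof of \cite[Theorem 11]{DLP} takes the bound $\|f\|_p\lesssim\|f\|_{M^{r,s}}$ from \cite[Corollary 2]{DLP}. To test it, let $0\neq h\in C_c^\infty$ and $h_\lambda(x)=h(\lambda x)$, $\lambda\ge1$. A change of variables and integration by parts give, for every $N$,
\[
|V_gh_\lambda(x,\omega)|\lesssim\lambda^{-d}\br x^{-N}\br{\omega/\lambda}^{-N}.
\]
Thus $\|h_\lambda\|_{M^{r,s}}\lesssim\lambda^{-d/s'}$, while $\|h_\lambda\|_p\asymp\lambda^{-d/p}$. The bound therefore fails for $p>s'$.

Its purpose in \cite{DLP} is to confine near-minimizers to a ball of $L^p_a\cap\mathcal FL^q_b$. This is impossible if $b<d(1-\frac1p-\frac1q)$, since then
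\[
\F[h_\lambda]+\|h_\lambda\|_M\lesssim\lambda^{-a-d/p}+\lambda^{b-d/q'}+\lambda^{-d/2}=o(\|h_\lambda\|_p)
\]
by Proposition \ref{prKey}. Adding suitable multiples of $h_\lambda$ to a minimizing sequence in $\Omega$, and normalizing, produces a minimizing sequence which is unbounded in $L^p$. An example satisfying all the hypotheses of \cite{DLP} is $d=1$, $r=\frac43$, $s=q=2$, $p=4$, $\alpha=\beta=0$, $a=1$, $b=\frac18$.
\end{Remark}

\begin{Remark}\label{reInf}
We have $\inf_\Omega\F=K$ for all the parameters of \cite{DLP}. Only the case $p>s'$ needs a proof, and then $p>2$. Let $f_0$ be a minimizer from Theorem \ref{thMain}. As $q\le r'$, the proof of part (2) gives $\widehat f_0\in L^q_b$. Let $f_\delta=f_0*\rho_\delta$, where $\rho_\delta\ge0$ is a standard mollifier supported in $|x|\le\delta$. Then $|\widehat f_\delta|\le|\widehat f_0|$ and $f_\delta\in L^p$. For $\eta>0$ and $|x-y|\le\delta$ we have $|x|^a\le(1+\eta)|y|^a+c_\eta\delta^a$, so Young's inequality gives
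\[
\big\||x|^af_\delta\big\|_p\le(1+\eta)\big\||x|^af_0\big\|_p+c'_\eta\,\delta^{a+\frac dp-\frac d2}\|f_0\|_2.
\]
The exponent of $\delta$ is at least $A>0$, whence $\limsup_{\delta\to0}\F[f_\delta]\le K$. Moreover $f_\delta\in M$ by Proposition \ref{prKey}, and $\liminf_{\delta\to0}\|f_\delta\|_M\ge1$ by Fatou's lemma. So $f_\delta/\|f_\delta\|_M$ lies in $\Omega$, and $\F$ tends to $K$ along this family.
\end{Remark}

\section{Extremals in the Hilbert case}

Let $m_0\in\mathcal P$, and let $\psi,\phi$ be continuous functions on $\R^d$ which are admissible in the sense of \cite{DLP}. This means that
\[
m(x,\omega)=\big(m_0(x,\omega)^2+|\psi(x)|^2+|\phi(\omega)|^2\big)^{1/2}
\]
belongs to $\mathcal P$ and that $m/m_0\to\infty$ at infinity. For $f\in M^2_m$ put
\[
\G[f]=\|\psi f\|_2^2+\|\phi\widehat f\|_2^2,\qquad\|f\|_H^2=\|f\|_{M^2_{m_0}}^2+\G[f].
\]
The next statement is \cite[Lemma 3]{DLP}. We include a proof, which has to allow for $|\psi|$ and $|\phi|$ not being moderate.

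\begin{Lemma}\label{leNorm}
We have $\|f\|_H\asymp\|f\|_{M^2_m}$ for $f\in M^2_m$.
\end{Lemma}

\begin{proof}
For any window $\gamma$ and any function $k\ge0$, Plancherel's theorem gives
\begin{equation}
\|k(x)V_\gamma f\|_2^2=\int|f(t)|^2\int k(x)^2|\gamma(t-x)|^2dx\,dt.
\label{eqPl}
\end{equation}
If $k$ is moderate, this is $\asymp\|kf\|_2^2$; if also $k\not\equiv0$, finiteness of the left-hand side forces the distribution $f$ to be a function. We apply this to the moderate functions
\[
\mu(x)=\inf_\xi m(x,\xi),\qquad\nu(x)=\inf_\xi\big(m_0(x,\xi)^2+|\phi(\xi)|^2\big)^{1/2}.
\]
Since $\mu^2=|\psi|^2+\nu^2$, we obtain
\[
\|\psi f\|_2\lesssim\|\mu V_gf\|_2\le\|f\|_{M^2_m},\qquad\|\psi V_gf\|_2\le\|\mu V_gf\|_2\lesssim\|\psi f\|_2+\|\nu f\|_2.
\]
Let $\phi_*(\omega)=\min_{|\xi-\omega|\le1}|\phi(\xi)|$, so that $\nu(x)\lesssim m_0(x,\omega)+\phi_*(\omega)$. If $\widehat\gamma$ is supported in the unit ball, then \eqref{eqSym} and \eqref{eqPl} give $\|\phi_*V_\gamma f\|_2\lesssim\|\phi\widehat f\|_2$. Hence $\|\nu f\|_2\asymp\|\nu V_\gamma f\|_2\lesssim\|f\|_H$, and so $\|\psi V_gf\|_2\lesssim\|f\|_H$.

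Exchanging time and frequency gives $\|\phi\widehat f\|_2\lesssim\|f\|_{M^2_m}$ and $\|\phi V_gf\|_2\lesssim\|f\|_H$. The lemma follows by adding squares.
\end{proof}

Let $H$ be the Hilbert space $M^2_m$ with the norm $\|\cdot\|_H$.

\begin{Theorem}\label{thHilbert}
The inclusion $\iota:H\to M^2_{m_0}$ is compact, and $\G$ attains a minimum $K_0>0$ on $\{f\in H:\|f\|_{M^2_{m_0}}=1\}$.
\end{Theorem}

\begin{proof}
Let $f_n$ converge weakly to $f$ in $H$. Since $M^2_m\subset M^\infty_m$ continuously, $V_gf_n\to V_gf$ pointwise, with a uniform bound on every ball. Lemma \ref{leConv}, applied to the weight $m_0$ with $w=m/m_0$, gives $f_n\to f$ in $M^2_{m_0}$. Thus $\iota$ is compact.

On the constraint set $\G[f]=\|f\|_H^2-1$, so a weak limit point $f_0$ of a minimizing sequence is a minimizer. If $\G[f_0]=0$, then $m=m_0$ on $\operatorname{supp}f_0\times\operatorname{supp}\widehat f_0$. Both supports would then be compact, which is impossible for $f_0\ne0$.
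\end{proof}

\section{The Euler-Lagrange equations}

We end by recovering the equations of \cite[Theorems 13, 15 and 17]{DLP}.

\subsection{The Banach case}

Here $m=\br x^\alpha\br\omega^\beta$ again. We write $z^{[t]}=|z|^{t-2}z$, and a product containing the factor $0^{[t]}$ is read as zero.

\begin{Theorem}\label{thEL}
Assume \eqref{eqRange} and \eqref{eqGG}, with $r,s>1$ and $p,q<\infty$. Every minimizer $f$ in Theorem \ref{thMain} satisfies
\begin{multline*}
\big\||x|^af\big\|_p^{1-p}\int|x|^{ap}f^{[p]}\,\overline u\,dx+\big\||\omega|^b\widehat f\,\big\|_q^{1-q}\int|\omega|^{bq}\widehat f^{\,[q]}\,\overline{\widehat u}\,d\omega\\
=\lambda\iint\|(mV_gf)(\cdot,\omega)\|_r^{s-r}\,m^r\,(V_gf)^{[r]}\,\overline{V_gu}\,dx\,d\omega
\end{multline*}
with $\lambda=K$, for all $u\in M$ with $\F[u]<\infty$, and in particular for all $u\in L^p_a\cap\mathcal FL^q_b$. Any solution with $\|f\|_M=1$ and $\F[f]<\infty$ has $\lambda\ge K$.
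\end{Theorem}

\begin{proof}
The function $t\mapsto\F[f+tu]-K\|f+tu\|_M$ is non-negative on $\R$ and vanishes at $0$. We may differentiate under the integral signs, since the integrands are convex and differentiable in $t$, with monotone difference quotients. The vanishing of the derivative at $0$ is the real part of the equation, and replacing $u$ by $iu$ gives the imaginary part. Elements of $L^p_a\cap\mathcal FL^q_b$ are admissible by Remark \ref{reGG}. For any normalized solution, the choice $u=f$ gives $\lambda=\F[f]\ge K$.
\end{proof}

\subsection{The Hilbert case}

Let $T=\iota^*\iota$, so that $(Tu,v)_H=(u,v)_{M^2_{m_0}}$. This is the operator called $A$ in \cite{DLP}.

\begin{Theorem}\label{thEigen}
The operator $T$ is compact, positive and injective. The smallest eigenvalue of $T^{-1}$ is $1+K_0$, and the minimizers in Theorem \ref{thHilbert} are the corresponding eigenfunctions of norm one in $M^2_{m_0}$.
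\end{Theorem}

\begin{proof}
The first assertion holds because $\iota$ is compact and injective. By the spectral theorem, the largest eigenvalue of $T$ is the maximum of $(Tf,f)_H/\|f\|_H^2$, and the maximum is attained exactly at the corresponding eigenfunctions. For $\|f\|_{M^2_{m_0}}=1$ this quotient equals $1/(1+\G[f])$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT} P. Boggiatto and J. Toft, \emph{Embeddings and compactness for generalized Sobolev-Shubin spaces and modulation spaces}, Appl. Anal. \textbf{84} (2005), 269--282.

\bibitem{CP} M. G. Cowling and J. F. Price, \emph{Bandwidth versus time concentration: the Heisenberg-Pauli-Weyl inequality}, SIAM J. Math. Anal. \textbf{15} (1984), 151--165.

\bibitem{DLP} N. C. Dias, F. Luef and J. N. Prata, \emph{Uncertainty principle via variational calculus on modulation spaces}, arXiv:2206.12488 (2022).

\bibitem{DFG} M. D\"orfler, H. G. Feichtinger and K. Gr\"ochenig, \emph{Compactness criteria in function spaces}, Colloq. Math. \textbf{94} (2002), 37--50.

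\bibitem{Gal} Y. V. Galperin, \emph{On compactness of embeddings of Fourier-Lebesgue spaces into modulation spaces}, Int. J. Anal. (2013).

\bibitem{GG} Y. V. Galperin and K. Gr\"ochenig, \emph{Uncertainty principles as embeddings of modulation spaces}, J. Math. Anal. Appl. \textbf{274} (2002), 181--202.

\bibitem{G96} K. Gr\"ochenig, \emph{An uncertainty principle related to the Poisson summation formula}, Studia Math. \textbf{121} (1996), 87--104.

\bibitem{Gbook} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Lieb} E. H. Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner distributions}, J. Math. Phys. \textbf{31} (1990), 594--599.

\end{thebibliography}

\end{document}
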